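\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hg}{Hg}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\gb}{\overline{g}_2}

\title{A Lower Bound Theorem for balanced pseudomanifolds\\ and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klee and Novik proved that a balanced normal $(d-1)$-pseudomanifold satisfies $2h_2-(d-1)h_1\geq 0$. We show that for all $d\geq 4$ the left-hand side is at least $4\binom d2 m$, where $m$ is the minimum number of generators of the fundamental group, and that equality holds exactly for the members of the balanced Walkup class. This settles the remaining three-dimensional case of a conjecture of Klee and Novik, extends the conjecture to normal pseudomanifolds, and replaces the first Betti number in it by $m$. For $3$-manifolds, $m$ can in turn be replaced by the Heegaard genus. The proof of the inequality uses neither rigidity theory nor commutative algebra.
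\end{abstract}

\section{Introduction}

The subject of this paper is the effect of topology on the face numbers of balanced triangulations. A simplicial complex of dimension $d-1$ is \textit{balanced} if its vertices can be colored with $d$ colors so that adjacent vertices receive different colors. Barycentric subdivisions and boundaries of cross-polytopes are the standard examples.

The balanced Lower Bound Theorem of Klee and Novik \cite{KN} says that the number $\gb:=2h_2-(d-1)h_1$ is nonnegative for every balanced normal $(d-1)$-pseudomanifold with $d\geq3$. For $d\geq4$, it vanishes only for stacked cross-polytopal spheres. Each handle added to such a sphere raises $\gb$ by $4\binom d2$. This led Klee and Novik to conjecture that $\gb\geq4\binom d2\beta_1$ for $d\geq4$, with equality only for the complexes built from cross-polytopes by connected sums and handle additions. These complexes form the \textit{balanced Walkup class} $\BH^d$. For homology manifolds, Juhnke-Kubitzke, Murai, Novik, and Sawaske \cite{JMNS} proved the inequality for $d\geq 4$ and the statement on equality for $d\geq5$.

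This leaves three questions. What are the extremal complexes in dimension three? Does the bound hold for all normal pseudomanifolds? Can $\beta_1$ be replaced by the minimum number $m$ of generators of the fundamental group, as it can in the non-balanced case \cite{MN}? The last question asks for much more than the conjecture does, since $m$ can be arbitrarily large while $\beta_1=0$. We answer all three. Definitions are collected in Section 2, and the results are as follows.

\begin{itemize}
\item In Section 3, we prove that every balanced normal $(d-1)$-pseudomanifold $\Delta$ with $d\geq4$ satisfies
\[\gb(\Delta)\geq 4\binom d2 m(\Delta),\]
and that for a $3$-manifold one may replace $m(\Delta)$ by the Heegaard genus, see Theorem \ref{main}. We deduce this from a finer inequality for each set of three colors, see Theorem \ref{refined}.

\item In Section 4, we show that for every $d\geq4$, equality holds if and only if $\Delta\in\BH^d$, see Theorem \ref{equality}. In particular, \cite[Conjecture 4.14]{KN} holds in all dimensions.

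\item In Section 5, we derive sharp lower bounds on all face numbers in terms of $f_0$ and $m$ (Corollary \ref{fvector}) and a lower bound on $f_0$ (Corollary \ref{vertices}). We also extend the inequality to Buchsbaum* complexes (Theorem \ref{buchsbaum}).
\end{itemize}

Our argument averages a count of critical points over all orderings of the vertices. This idea comes from the $\mu$-numbers of Bagchi and Datta \cite{BD-mu}, which go back to Brehm and K\"uhnel \cite{BK} and were applied to lower bounds by Murai \cite{Murai} and by Murai and Novik \cite{MN}. The $\mu$-numbers themselves cannot give our bound: the cross-polytope has $\gb=0$, but its value of $\mu_1-\mu_0+1$ is positive. We therefore restrict to three colors and use the remaining colors to cancel critical points. What makes the reduced count computable is a parity property of level curves on surfaces.

\section{Preliminaries}

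\subsection{Balanced pseudomanifolds}

All complexes are finite. We write $f_i(\Delta)$ for the number of $i$-faces of a simplicial complex $\Delta$, and $\lk_\Delta(F)$ or $\lk(F)$ for the link of a face $F$. The link of an edge $\{v,w\}$ is written $\lk(vw)$, and $\Delta-v$ is the subcomplex of faces not containing $v$. A \textit{missing $i$-face} is a set of $i+1$ vertices that is not a face although all of its proper subsets are. If $\Delta$ is connected, $m(\Delta)$ denotes the minimum number of generators of $\pi_1(\Delta)$. Thus $m(\Delta)\geq\beta_1(\Delta;\field)$ for every field $\field$.

A pure connected $(d-1)$-dimensional complex is a \textit{normal pseudomanifold} if each $(d-2)$-face, or \textit{ridge}, lies in exactly two facets and each face of dimension at most $d-3$ has a connected link. Links of positive dimension in such a complex are again normal pseudomanifolds. Those of dimension one are cycles, and those of dimension two are connected closed surfaces. Any two facets of a normal pseudomanifold are joined by a sequence of facets in which consecutive members share a ridge \cite[Lemma 2.1]{BD-LBT}. Manifolds in this paper are closed and connected.

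A balanced $(d-1)$-dimensional complex $\Delta$ comes with a proper coloring $\kappa$ of its vertices by $[d]=\{1,\dots,d\}$, and its links inherit this coloring. For $S\subseteq[d]$, we let $\Delta_S$ be the subcomplex induced on the vertices with colors in $S$. In terms of face numbers,
\begin{equation}\label{gbar}
\gb(\Delta)=2h_2(\Delta)-(d-1)h_1(\Delta)=2f_1(\Delta)-3(d-1)f_0(\Delta)+2d(d-1).
\end{equation}
For a $2$-dimensional complex $X$, put $g_2(X)=f_1(X)-3f_0(X)+6$. Each edge of $\Delta$ lies in $d-2$ of the complexes $\Delta_S$ with $|S|=3$, and each vertex lies in $\binom{d-1}2$ of them. Hence, as in \cite{GKN,KN},
\begin{equation}\label{sumS}
\sum_{|S|=3}g_2(\Delta_S)=\frac{d-2}{2}\,\gb(\Delta)\qquad\text{for }d\geq3.
\end{equation}

We need the following connectivity properties. The first two are taken from the proof of \cite[Lemma 3.5]{KN}; for the last one compare \cite{Klee}.

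\begin{lemma}\label{connected}
Let $\Lambda$ be a balanced normal pseudomanifold with color set $I$, and let $S\subseteq I$ with $|S|\geq2$. Call two faces with color set $I-S$ \emph{neighbors} if their links share a face with color set $S$. Then the graph of neighbors is connected. The complex $\Lambda_S$ is the union of the links of these faces, and it is connected. The map $\pi_1(\Lambda_S)\to\pi_1(\Lambda)$ is surjective.
\end{lemma}

\begin{proof}
If two facets share a ridge, then their parts colored by $I-S$ are equal or are neighbors. So the graph of neighbors is connected. By purity, $\Lambda_S$ is the union of the links. Each link is connected, and hence so is $\Lambda_S$.

Let $S\subseteq R\subsetneq I$ and $j\in I-R$. Suppose that an edge loop in $\Lambda_{R\cup\{j\}}$, based in $\Lambda_S$, visits $a,w,b$ consecutively, where $\kappa(w)=j$. The complex $\lk(w)_R$ contains $a$ and $b$, and it is connected by the previous paragraph. Replacing $a,w,b$ by a path in $\lk(w)_R$ does not change the homotopy class of the loop in $\Lambda$. In this way the colors outside $S$ can be eliminated one at a time.
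\end{proof}

\subsection{The balanced Walkup class}

Let $\C^*_d$ be the boundary complex of the $d$-dimensional cross-polytope. The \textit{balanced connected sum} $\Delta_1\#\Delta_2$ is formed by deleting a facet from each summand and identifying the boundaries of these facets according to color. A \textit{balanced handle addition} is the same operation applied to two disjoint facets of one complex. It is allowed when no two vertices to be identified have a common neighbor. The class $\BH^d$ is the smallest class that contains $\C^*_d$ and is closed under both operations. Its members built without handles are the \textit{stacked cross-polytopal spheres}.

By (\ref{gbar}), $\gb(\C^*_d)=0$, the number $\gb$ is additive under balanced connected sums, and a balanced handle addition increases it by $4\binom d2$. A member of $\BH^d$ built with $k$ handles is a connected sum of $k$ sphere bundles over the circle. For $d\geq4$ its fundamental group is free of rank $k$, and so
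\begin{equation}\label{walkup}
\gb(\Delta)=4\binom d2 m(\Delta)=4\binom d2\beta_1(\Delta;\field)\qquad\text{for all }\Delta\in\BH^d,\ d\geq4.
\end{equation}

The next two results are used only in the treatment of equality.

\begin{theorem}[{\cite[Theorem 4.1 and Corollary 4.12]{KN}}]\label{KNthm}
Let $\Delta$ be a balanced normal $(d-1)$-pseudomanifold.
\begin{enumerate}
\item If $d\geq4$ and $\gb(\Delta)=0$, then $\Delta$ is a stacked cross-polytopal sphere.
\item If $d\geq5$ and every vertex link of $\Delta$ is a stacked cross-polytopal sphere, then $\Delta\in\BH^d$.
\end{enumerate}
\end{theorem}

\begin{lemma}[\cite{Walkup}; see the proof of {\cite[Lemma 4.5]{KN}}]\label{cutting}
A balanced simplicial $3$-manifold with a missing $3$-face is either a balanced connected sum of two balanced simplicial $3$-manifolds, or is obtained from a balanced simplicial $3$-manifold by a balanced handle addition.
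\end{lemma}

\subsection{Heegaard splittings}

A \textit{handlebody} of genus $g$ is a $3$-ball with $g$ one-handles attached; it need not be orientable. The \textit{Heegaard genus} $\Hg(M)$ of a $3$-manifold $M$ is the least $g$ such that $M$ is a union of two handlebodies of genus $g$ meeting along their common boundary, see \cite[Chapter 2]{Hempel}. One has $m(M)\leq\Hg(M)$, and the difference can be arbitrarily large \cite{Li}. Both invariants are subadditive under connected sums, and both increase by at most one under a handle addition.

The \textit{exterior} of a graph $T\subset M$ is the closure of the complement of a regular neighborhood of $T$. We call a connected graph $T$ a \textit{Heegaard spine} if its exterior is a handlebody. In that case $\Hg(M)\leq\beta_1(T)$. The $1$-skeleton of a regular PL cell decomposition of $M$ is a Heegaard spine, because its exterior is a regular neighborhood of the dual graph. The following is the usual destabilization move.

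\begin{lemma}\label{destab}
Let $T$ be a Heegaard spine, and let $e$ be an edge of a cycle of $T$ that bounds an embedded PL disk whose interior misses $T$. Then $T-e$ is a Heegaard spine.
\end{lemma}

\begin{proof}
The disk meets the exterior $W$ of $T$ in a properly embedded disk $B$ whose boundary crosses a meridian $\gamma$ of $e$ once. So $B$ is non-separating, and $W$ is obtained from a handlebody $W'$ by attaching a $1$-handle with cocore $B$. The exterior of $T-e$ is $W$ with a $2$-handle attached along $\gamma$. These two handles cancel, leaving $W'$.
\end{proof}

\section{A lower bound in terms of the fundamental group}

\subsection{History}

The Lower Bound Theorem of Walkup \cite{Walkup}, Barnette \cite{Barnette}, Kalai \cite{Kalai}, and Fogelsanger \cite{Fogelsanger} states that $h_2\geq h_1$ for normal pseudomanifolds of dimension $d-1\geq2$. For $d\geq4$, the stronger inequality $h_2-h_1\geq\binom{d+1}2\beta_1$ was proved by Novik and Swartz \cite{NS} for orientable homology manifolds and by Murai \cite{Murai} for all normal pseudomanifolds. Murai and Novik \cite{MN} then replaced $\beta_1$ by $m$, confirming a conjecture of Kalai.

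In the balanced setting, the inequality $\gb\geq0$ is due to Goff, Klee, and Novik \cite{GKN} for spheres, to Browder and Klee \cite{BrowderKlee} for manifolds, and to Klee and Novik \cite{KN} for normal pseudomanifolds. The strongest topological refinement known to us is the following.

\begin{theorem}[{\cite[Theorem 1.4]{JMNS}}]\label{JMNSthm}
Let $\Delta$ be a connected balanced $\field$-homology $(d-1)$-manifold with $d\geq4$. Then $\gb(\Delta)\geq4\binom d2\beta_1(\Delta;\field)$. If $d\geq5$, then equality holds if and only if $\Delta\in\BH^d$.
\end{theorem}

The inequality is extended to Buchsbaum* complexes in the same paper. The case of equality for $d=4$ is recorded as open in \cite[Section 5]{Venturello}. As for the fundamental group, Klee \cite{Klee} proved that $h_2\geq\binom d2m$, and Klee and Novik \cite[Theorem 3.9]{KN} proved that $\gb\geq4\frac{t-1}t\binom d2$ whenever there is a connected $t$-sheeted cover. See also \cite{BS} for bounds involving $m$ and a genus invariant of balanced $3$- and $4$-manifolds.

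\subsection{The inequality}

\begin{theorem}\label{main}
Let $\Delta$ be a balanced normal $(d-1)$-pseudomanifold with $d\geq4$. Then
\[\gb(\Delta)\geq4\binom d2m(\Delta).\]
If $\Delta$ is a $3$-manifold, then moreover $\gb(\Delta)\geq24\Hg(\Delta)$.
\end{theorem}

By (\ref{walkup}), the bound is attained for every $d\geq4$ and every value of $m$. It fails for $d=3$, since a balanced torus has $\gb=12$ and $m=2$.

To treat both statements at once, we let $\rho$ stand for either $m$ or $\Hg$. In the second case it is understood that $d=4$ and that $\Delta$ is a manifold. Theorem \ref{main} follows by summing the first inequality of the next theorem over all $S$ and using (\ref{sumS}), because $\frac2{d-2}\cdot6\binom d3=4\binom d2$.

\begin{theorem}\label{refined}
Let $\Delta$ be a balanced normal $(d-1)$-pseudomanifold with $d\geq4$, and let $S\subset[d]$ with $|S|=3$. Then $g_2(\Delta_S)\geq6\rho(\Delta)$. Furthermore, for each vertex $w$ with $\kappa(w)\notin S$,
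\[g_2(\Delta_S)\geq6\rho(\Delta)+g_2(\lk(w)_S).\]
\end{theorem}

The proof occupies the rest of this section. It starts with a lemma about graphs.

\subsection{Counting classes along cycles}

Let $K$ be a graph in which each vertex is labeled \textit{low} or \textit{high}. An edge is \textit{mixed} if its ends have different labels. An equivalence relation $\sim$ on the vertices is \textit{compatible} if equivalent vertices have the same label and the ends of every non-mixed edge are equivalent. For such a relation, an edge is mixed exactly when it joins two different classes.

For a subgraph $J$, let $c(J)$ be the number of classes that meet $J$, and let $s(J)$ be the number of mixed edges of $J$. A cycle $C$ of $K$ is \textit{even} if every two distinct classes are joined by an even number of edges of $C$. Suppose that $C$ shares at least two vertices with $J$. An \textit{ear} of $C$ over $J$ is a subpath of $C$ of length at least two whose ends are in $J$ and whose inner vertices are not. The two ends of an ear are distinct, and each vertex of $C$ outside $J$ is an inner vertex of exactly one ear.

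\begin{lemma}\label{count}
Let $\sim$ be a compatible relation, and let $C$ be an even cycle.
\begin{enumerate}
\item We have $c(C)\leq1+s(C)/2$. The inequality is strict if $C$ has four vertices $a,x,b,y$, in this cyclic order, such that $a\sim b$ are low and $x\sim y$ are high.
\item If $C$ shares at least two vertices with a subgraph $J$, then
\[c(J\cup C)-c(J)\leq\sum_P\lfloor s(P)/2\rfloor,\]
where $P$ ranges over the ears of $C$ over $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the simple graph on the classes that meet $C$, in which two classes are adjacent if an edge of $C$ joins them. We use evenness only through the fact that each edge of $Q$ comes from at least two edges of $C$.

The graph $Q$ is connected and has at most $s(C)/2$ edges, which gives the inequality in Part 1. If equality holds, then $Q$ is a tree and each of its edges comes from exactly two edges of $C$. Given $a,x,b,y$ as in the statement, take an edge on the path of $Q$ between the classes of $a$ and $x$. All four arcs into which $a,x,b,y$ divide $C$ must traverse this edge, a contradiction.

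For Part 2, call a class \textit{new} if it meets $C$ but not $J$. We have to bound the number of new classes. A \textit{run} is a maximal subpath of $C$ all of whose vertices lie in new classes. Each run consists of inner vertices of a single ear. The two edges of $C$ that leave a run belong to that ear and are mixed, and no edge leaves two different runs. Therefore $s(P)\geq\sum_{R\subset P}(s(R)+2)$ for every ear $P$, where $R$ ranges over runs. It follows that
\begin{equation}\label{runs}
\sum_P\lfloor s(P)/2\rfloor\geq\sum_R\bigl(\lfloor s(R)/2\rfloor+1\bigr).
\end{equation}

Now let $Q'$ be a connected component, with $t$ vertices, of the subgraph of $Q$ induced on the new classes. At least one run maps into $Q'$. Since $Q'$ has at least $t-1$ edges, the runs that map into $Q'$ contain at least $2(t-1)$ mixed edges in total. Their contribution to the right-hand side of (\ref{runs}) is thus at least
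\[\sum_{R\text{ maps into }Q'}\frac{s(R)+1}2\geq t-\frac12.\]
This contribution is an integer, so it is at least $t$. Summing over the components $Q'$ proves Part 2.
\end{proof}

\subsection{Orderings of the vertices}

Fix $\Delta$ and $S$ as in Theorem \ref{refined}. For a vertex $v$ of $\Delta_S$, let $K_v:=\lk(v)_S$. This is a graph whose vertices are the neighbors of $v$ in $\Delta_S$. For each face $F\in\lk(v)$ with color set $[d]-S$, the link $C_F:=\lk(F\cup\{v\})$ is a cycle in $K_v$.

\begin{definition}\label{linked}
Let $<$ be a linear ordering of the vertices of $\Delta_S$, and let $v$ be one of them. A vertex $a\neq v$ of $\Delta_S$ is \textit{low} if $a<v$ and \textit{high} if $a>v$. Two vertices $a,b$ of $K_v$ are \textit{linked} if there is a vertex $w$ with $\kappa(w)\notin S$ such that $a,b\in\lk(vw)$, and $a$ and $b$ are joined by a path in $\lk(w)_S-v$ whose vertices are all low or all high. We let $\sim$ be the equivalence relation on the vertices of $K_v$ generated by the linked pairs.
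\end{definition}

This relation is compatible. Indeed, since $\Delta$ is pure and $d\geq4$, each edge of $K_v$ lies in $\lk(vw)$ for some $w$ with $\kappa(w)\notin S$. So the ends of a non-mixed edge are linked.

\begin{lemma}\label{even}
For every ordering, each cycle $C_F$ is even.
\end{lemma}

\begin{proof}
We follow the level curves of the surface $H:=\lk(F)$ at the height of $v$. Form a graph $\Gamma$ whose nodes are the edges of $H-v$ with one low end and one high end. Two nodes are adjacent if they lie in a common triangle. A triangle of $H-v$ contains either no node or two nodes. An edge of $H-v$ lies in one triangle of $H-v$ if it belongs to $C_F$, and in two such triangles otherwise. Thus the mixed edges of $C_F$ have degree one in $\Gamma$, and all other nodes have degree two. The components of $\Gamma$ that are paths therefore match the mixed edges of $C_F$ in pairs.

The low ends of two adjacent nodes are equal or adjacent in $H$, and the same holds for their high ends. So the low ends of two matched edges are joined by a path of low vertices in $H$, and their high ends by a path of high vertices. Taking any $w\in F$ in Definition \ref{linked}, we see that matched edges join the same two classes.
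\end{proof}

From now on, the ordering is chosen uniformly at random, and $\E$ denotes expectation. Define the \textit{defect} of a subgraph $J\subseteq K_v$ by
\[\delta_v(J):=1+\frac{f_0(J)}6-\E\,c(J).\]
Let $c^-(J)$ be the number of low classes that meet $J$. Reversing the ordering preserves $\sim$ and exchanges low with high. Hence
\begin{equation}\label{half}
\E\,c^-(J)=\frac12\,\E\,c(J)=\frac12+\frac{f_0(J)}{12}-\frac{\delta_v(J)}2.
\end{equation}

\begin{lemma}\label{defect}
Let $v$ be a vertex of $\Delta_S$.
\begin{enumerate}
\item If a cycle $C$ of $K_v$ is even for every ordering, then
\[0\leq\E\bigl[1+s(C)/2-c(C)\bigr]=\delta_v(C)\leq\delta_v(K_v).\]
\item If $vw$ is an edge of $\Delta$ with $\kappa(w)\notin S$, then $0\leq\delta_v(\lk(vw)_S)\leq\delta_v(K_v)$.
\end{enumerate}
In particular, $\delta_v(K_v)\geq0$.
\end{lemma}

\begin{proof}
Two distinct vertices of $K_v$ have different labels exactly when $v$ lies between them in the ordering, and this has probability $1/3$. So $\E\,s(C)=f_0(C)/3$, which gives the identity in Part 1. Its left-hand side is nonnegative by Lemma \ref{count}(1).

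Next, suppose that $C$ is even for every ordering and shares at least two vertices with a subgraph $J$. Let $P$ be an ear of $C$ over $J$ with $r$ inner vertices. Then $\E\,s(P)=(r+1)/3$. The number $s(P)$ is odd exactly when the two ends of $P$ have different labels, which has probability $1/3$. Therefore
\[\E\lfloor s(P)/2\rfloor=\frac12\Bigl(\frac{r+1}3-\frac13\Bigr)=\frac r6,\]
and Lemma \ref{count}(2) yields
\begin{equation}\label{monotone}
\delta_v(J\cup C)\geq\delta_v(J).
\end{equation}

Apply Lemma \ref{connected} to $\lk(v)$ and the color set $S-\{\kappa(v)\}$. It shows that the cycles $C_F$ cover $K_v$ and can be listed, starting from any one of them, so that each later cycle shares an edge with an earlier one. To finish Part 1, start from a cycle $C_F$ that shares an edge with $C$, and add the cycles to $C$ one at a time, using Lemma \ref{even} and (\ref{monotone}).

Applied to $\lk(vw)$, Lemma \ref{connected} shows that we may begin the list with all the cycles $C_F$ such that $w\in F$, and that their union is $\lk(vw)_S$. The first cycle has nonnegative defect, so Part 2 also follows from (\ref{monotone}).
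\end{proof}

The next lemma connects the classes to topology. For $\rho=m$, it is a variant of \cite[Theorem 3.3]{MN}.

\begin{lemma}\label{spine}
For every ordering, $\rho(\Delta)\leq1+\sum_v\bigl(c^-(K_v)-1\bigr)$, where $v$ ranges over the vertices of $\Delta_S$.
\end{lemma}

\begin{proof}
We start with the graph $G$ of $\Delta_S$ and delete some of its edges. Process the vertices from the largest to the smallest. When we process $v$, we delete only edges from $v$ to smaller vertices. So when $v$ is reached, every edge of $G$ with both ends at most $v$ is still present.

For each low class of $K_v$, choose a tree on that class whose edges are linked pairs. As long as the tree has more than one vertex, pick a leaf $b$, with neighbor $a$ in the tree. Then delete $b$ from the tree and the edge $vb$ from the graph. Since $a$ and $b$ are linked, the edges $va$ and $vb$, together with a path of low vertices, form a cycle $Z$ in $\lk(w)_S$ for some $w$ with $\kappa(w)\notin S$. Just before $vb$ is deleted, $Z$ lies in the current graph. The cone $w*Z$ is a disk in $\Delta$ that is bounded by $Z$ and whose interior misses $G$.

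Let $T$ be the graph left at the end. It has one edge from $v$ to each low class of $K_v$, and hence $\sum_vc^-(K_v)$ edges in all. By Lemma \ref{connected}, $G$ is connected and $\pi_1(G)\to\pi_1(\Delta)$ is surjective. Deleting an edge of a cycle that is null-homotopic in $\Delta$ preserves both properties. Thus
\[m(\Delta)\leq\beta_1(T)=1+\sum_v\bigl(c^-(K_v)-1\bigr).\]

If $\Delta$ is a $3$-manifold, then $G$ is the $1$-skeleton of a regular cell decomposition. Its $2$-cells are the triangles of $\Delta_S$, and its $3$-cells are the stars of the vertices of the fourth color. So $G$ is a Heegaard spine. By Lemma \ref{destab} so is $T$, and $\Hg(\Delta)\leq\beta_1(T)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{refined}:} Take expectations in Lemma \ref{spine}, and use (\ref{half}) together with $\sum_vf_0(K_v)=2f_1(\Delta_S)$. This gives
\[\rho(\Delta)\leq1+\frac{f_1(\Delta_S)}6-\frac{f_0(\Delta_S)}2-\frac12\sum_v\delta_v(K_v),\]
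or equivalently,
\begin{equation}\label{key}
g_2(\Delta_S)\geq6\rho(\Delta)+3\sum_v\delta_v(K_v).
\end{equation}
The first assertion now follows from Lemma \ref{defect}.

For the second, put $Y:=\lk(w)_S$, which is connected by Lemma \ref{connected}. For a vertex $v$ of $Y$, let $J_v:=\lk_Y(v)=\lk(vw)_S$. Let $b(v)$ be the number of components that meet $J_v$ in the subcomplex of $Y$ induced on the vertices smaller than $v$. Vertices of $J_v$ in the same component are linked, so $c^-(J_v)\leq b(v)$. If we build $Y$ by adding its vertices in increasing order, then adding $v$ changes the number of components by $1-b(v)$. Hence $\sum_{v\in Y}b(v)=f_0(Y)-1$. By (\ref{half}),
\[\frac{f_0(Y)}2+\frac{f_1(Y)}6-\frac12\sum_{v\in Y}\delta_v(J_v)\leq f_0(Y)-1.\]
Combining this with Lemma \ref{defect}, we obtain $g_2(Y)\leq3\sum_{v\in Y}\delta_v(J_v)\leq3\sum_v\delta_v(K_v)$, and (\ref{key}) completes the proof. \hfill$\square$

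\section{Extremal cases}

The goal of this section is to determine when the bounds of Theorem \ref{main} are attained.

\begin{theorem}\label{equality}
Let $\Delta$ be a balanced normal $(d-1)$-pseudomanifold with $d\geq4$. Then $\gb(\Delta)=4\binom d2m(\Delta)$ if and only if $\Delta\in\BH^d$. If $\Delta$ is a $3$-manifold, these conditions are also equivalent to $\gb(\Delta)=24\Hg(\Delta)$.
\end{theorem}

Since $\beta_1\leq m$, Theorems \ref{main} and \ref{equality} and equation (\ref{walkup}) show that the conclusions of Theorem \ref{JMNSthm}, including the case of equality, hold for all balanced normal pseudomanifolds with $d\geq4$ and all fields. The non-balanced counterpart for $\beta_1$ of $3$-manifolds is due to Bagchi \cite{Bagchi}.

Call $\Delta$ \textit{extremal} if $\gb(\Delta)=4\binom d2\rho(\Delta)$. We first study vertex links.

\begin{lemma}\label{links}
Let $\Delta$ be extremal. Then $\delta_v(K_v)=0$ for every $3$-element set $S\subset[d]$ and every vertex $v$ of $\Delta_S$. Moreover, $\gb(\lk(w))=0$ for every vertex $w$ of $\Delta$. If $d=4$, then $\Delta$ is a manifold.
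\end{lemma}

\begin{proof}
By (\ref{sumS}) and Theorem \ref{refined}, $g_2(\Delta_S)=6\rho(\Delta)$ for every $S$. So all defects in (\ref{key}) vanish, and $g_2(\lk(w)_S)\leq0$ whenever $\kappa(w)\notin S$. Applying (\ref{sumS}) to $\lk(w)$ gives $\gb(\lk(w))\leq0$. If $d\geq5$, equality holds by Theorem \ref{main}. If $d=4$, then $\lk(w)$ is a connected closed surface and $\gb(\lk(w))=6(2-\chi(\lk(w)))$. Hence this number is zero and $\lk(w)$ is a sphere.
\end{proof}

For $d\geq5$ this will suffice. For $d=4$, every balanced $2$-sphere has $\gb=0$, so we must extract more from the vanishing of the defects. The next two lemmas do this.

\begin{lemma}\label{crossing}
Let $\Delta$ be an extremal $3$-manifold, let $|S|=3$, and let $v$ be a vertex of $\Delta_S$. Suppose that $a,x,b,y$ are distinct vertices lying in this cyclic order on a cycle $C$ of $K_v$. Let $P$ be a path from $a$ to $b$ in $K_v$. Let $P'$ be a path from $x$ to $y$ that lies either in $K_v$, or in $\lk(w)-v$ for some vertex $w$ with $\kappa(w)\notin S$ and $x,y\in\lk(vw)$. Then $P$ and $P'$ have a common vertex. In particular, $K_v$ does not have the complete graph on four vertices as a minor.
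\end{lemma}

\begin{proof}
The $2$-sphere $\lk(v)$ is obtained from $K_v$ by attaching disks along the cycles $C_F$. So these cycles span the mod $2$ cycle space of $K_v$. The parity of the number of edges joining two given classes is a linear function on this space. Thus, by Lemma \ref{even}, $C$ is even for every ordering. Lemmas \ref{count}(1), \ref{defect}(1), and \ref{links} now show that $c(C)=1+s(C)/2$ for \textit{every} ordering.

If $P$ and $P'$ were disjoint, we could choose an ordering in which the vertices of $P$ are low and those of $P'$ are high. Then $a\sim b$ and $x\sim y$, contrary to Lemma \ref{count}(1).

Finally, a graph that has the complete graph on four vertices as a minor contains a subdivision of it. Such a subdivision consists of a cycle and two disjoint paths that join interlacing pairs of vertices of the cycle.
\end{proof}

\begin{lemma}\label{flag}
Let $\Delta$ be an extremal $3$-manifold in which no vertex link has a missing $2$-face. Then $\Delta$ is isomorphic to $\C^*_4$.
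\end{lemma}

\begin{proof}
Let $uv$ be an edge and let $D:=\lk(uv)$. This cycle has even length. It has no chord in $\lk(v)$, since a chord together with $u$ would form a missing $2$-face of $\lk(v)$. Likewise, it has no chord in $\lk(u)$. We will show that $D$ has length four.

Assume to the contrary that $D=x_1y_1x_2y_2\cdots x_ky_k$ with $k\geq3$, where the $x_i$ have one color and the $y_i$ another. Put $L:=\lk(v)$, and call a vertex of $L$ \textit{outer} if it is neither $u$ nor a vertex of $D$.

\smallskip
\textbf{Step 1:} \textit{Each vertex of $D$ has a common outer neighbor in $L$ with some other vertex of $D$ of the same color.}

By symmetry, it is enough to consider $y_1$. Let $S=[4]-\{\kappa(y_1)\}$. For each $i$, the graph $P_i:=\lk_L(y_i)-u$ is a path in $K_v$ from $x_i$ to $x_{i+1}$, with indices modulo $k$. Its inner vertices are outer, because $D$ has no chord in $L$. Suppose that no inner vertex of $P_1$ lies on another $P_i$. Then the four sets
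\[\{u\},\qquad\{x_2\},\qquad V(P_1)-\{x_2\},\qquad V(P_2\cup\dots\cup P_k)-\{x_1,x_2\}\]
are disjoint, connected, and pairwise adjacent in $K_v$. (The last set contains $x_3$.) This contradicts Lemma \ref{crossing}. So some outer vertex lies on both $P_1$ and $P_i$ for some $i\neq1$, and it is adjacent to $y_1$ and $y_i$.

\smallskip
\textbf{Step 2:} \textit{Some outer vertex $z$ of color $\kappa(u)$ is adjacent in $L$ to two vertices of $D$ that have different colors and are not adjacent in $D$.}

Among all arcs of $D$ whose ends $p\neq p'$ have the same color and a common outer neighbor $z$, choose a shortest one, $A$. Let $q$ be the neighbor of $p$ on $A$. By Step 1, $q$ has a common outer neighbor $z'$ with some vertex $q'\neq q$ of $D$ of the same color. The minimality of $A$ forces $q'\notin A$. So $p,q,p',q'$ lie on $D$ in this cyclic order.

The paths $pzp'$ and $qz'q'$ lie in the disk $L-u$, whose boundary is $D$. They must therefore meet, and so $z=z'$. Now $z$ has neighbors of both colors that occur on $D$, whence $\kappa(z)=\kappa(u)$. Since $D$ is not a $4$-cycle, two cyclically consecutive vertices among $p,q,p',q'$ are not adjacent in $D$. These two vertices have different colors.

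\smallskip
\textbf{Step 3:} \textit{The contradiction.}

Relabel $D$ so that the two vertices of Step 2 are $y_1$ and $x_j$ with $3\leq j\leq k$, and let $S=[4]-\{\kappa(y_1)\}$. The cycle $\lk(vy_1)$ of $K_v$ contains $u,x_2,z,x_1$ in this cyclic order. Let $P$ be the path $ux_jz$ in $K_v$. Let $P':=\lk(uy_1)-v$, which is a path from $x_2$ to $x_1$ in $\lk(y_1)-v$. The path $P'$ has no vertex of color $\kappa(u)$, so it avoids $u$ and $z$. It also avoids $x_j$, since otherwise $y_1x_j$ would be a chord of $D$ in $\lk(u)$. This contradicts Lemma \ref{crossing} with $w=y_1$.

\smallskip
Thus every edge link is a $4$-cycle. Each vertex link is then a $2$-sphere in which all degrees equal four, so it has six vertices. By (\ref{gbar}) and Theorem \ref{main}, $0\leq\gb(\Delta)=24-3f_0(\Delta)$, and so $f_0(\Delta)\leq8$. Since each ridge lies in two facets, every color occurs at least twice, and hence exactly twice. Therefore $\Delta$ is a $3$-manifold contained in $\C^*_4$, and it must be all of $\C^*_4$.
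\end{proof}

\noindent\textit{Proof of Theorem \ref{equality}:} If $\Delta\in\BH^d$, then $\gb(\Delta)=4\binom d2m(\Delta)$ by (\ref{walkup}). For $d=4$, the inequalities $24m(\Delta)\leq24\Hg(\Delta)\leq\gb(\Delta)$ then give equality for $\Hg$ as well.

Conversely, let $\Delta$ be extremal. If $d\geq5$, then by Lemma \ref{links} and Theorem \ref{KNthm}(1), all vertex links of $\Delta$ are stacked cross-polytopal spheres. So $\Delta\in\BH^d$ by Theorem \ref{KNthm}(2).

Let $d=4$. Then $\Delta$ is a manifold by Lemma \ref{links}. We use induction on $\gb(\Delta)$ and, for a fixed value of $\gb(\Delta)$, on $f_0(\Delta)$. By Lemma \ref{flag}, we may assume that some link $\lk(v)$ has a missing $2$-face $\tau$.

We claim that $\tau\in\Delta$. If not, we apply a retriangulation due to Swartz \cite{Swartz}, which is also used in \cite[Section 6]{KN}. The boundary of $\tau$ divides $\lk(v)$ into two disks $D_1$ and $D_2$. Take new vertices $v_1,v_2$ of color $\kappa(v)$, and replace the star of $v$ by the ball
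\[\bigl(v_1*(D_1\cup\{\tau\})\bigr)\cup\bigl(v_2*(D_2\cup\{\tau\})\bigr),\]
which has the same boundary. The result is a balanced triangulation of the same manifold with one more vertex and three more edges. By (\ref{gbar}), its $\gb$-number is $24\rho(\Delta)-3$, contrary to Theorem \ref{main}.

So $\tau\in\Delta$, and $\tau\cup\{v\}$ is a missing $3$-face of $\Delta$. Lemma \ref{cutting} leaves two possibilities. If $\Delta=\Delta_1\#\Delta_2$, then
\[\gb(\Delta_1)+\gb(\Delta_2)=24\rho(\Delta)\leq24\rho(\Delta_1)+24\rho(\Delta_2).\]
By Theorem \ref{main}, both summands are extremal. They have fewer vertices than $\Delta$, and their $\gb$-numbers are at most $\gb(\Delta)$. If instead $\Delta$ is obtained from $\Delta'$ by a balanced handle addition, then
\[\gb(\Delta')=\gb(\Delta)-24=24(\rho(\Delta)-1)\leq24\rho(\Delta'),\]
so $\Delta'$ is extremal and has a smaller $\gb$-number. In both cases, the induction hypothesis gives $\Delta\in\BH^4$. \hfill$\square$

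\section{Consequences and an extension}

The reduction of McMullen, Perles, and Walkup, in the balanced form used in \cite{GKN}, turns our bound on the number of edges into a bound on the whole $f$-vector.

\begin{corollary}\label{fvector}
Let $\Delta$ be a balanced normal $(d-1)$-pseudomanifold with $d\geq4$ and $n$ vertices, and let $m=m(\Delta)$. Then
\begin{align*}
f_{i-1}(\Delta)&\geq\binom di\Bigl[(2^i-1)\frac nd+(2^i-2)(m-1)\Bigr]\qquad\text{for }2\leq i\leq d-1,\\
f_{d-1}(\Delta)&\geq(2^d-2)\frac nd+(2^d-4)(m-1).
\end{align*}
Equality holds in any one of these inequalities if and only if $\Delta\in\BH^d$.
\end{corollary}

\begin{proof}
With $m$ replaced by $0$, the first formula is an identity for $i=1$, and it holds for $d=3$ and $i=2$ by Euler's formula. By induction on $d$, we may therefore apply it, with $m$ replaced by $0$, to the vertex links of $\Delta$. For $2\leq i\leq d-1$, summing over the links gives
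\[if_{i-1}(\Delta)=\sum_vf_{i-2}(\lk(v))\geq\binom{d-1}{i-1}\Bigl[(2^{i-1}-1)\frac{2f_1(\Delta)}{d-1}-(2^{i-1}-2)n\Bigr].\]
Theorem \ref{main} says that $2f_1(\Delta)/(d-1)\geq3n+2d(m-1)$. Substituting this yields the first formula, and the second follows from $df_{d-1}=2f_{d-2}$. Equality in any of them forces equality in Theorem \ref{main}, and so $\Delta\in\BH^d$.

Conversely, a member of $\BH^d$ built from $k$ cross-polytopes involves $k-1+m$ gluings. Each gluing lowers $f_{i-1}$ by $\binom di$ for $1\leq i<d$. Thus $f_{i-1}=\binom di\bigl(2^ik-(k-1+m)\bigr)$. The case $i=1$ gives $k=n/d+m-1$, and all the equalities follow.
\end{proof}

Klee and Novik showed that $\BH^d$ has exactly one member with $3d$ vertices that is not a sphere \cite[Theorem 6.3 and Proposition 6.5]{KN}. It is a sphere bundle over the circle, denoted $BM_d$. Small balanced triangulations of such bundles, and of related homology manifolds, were studied further by Zheng \cite{Zheng}.

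\begin{corollary}\label{vertices}
A balanced normal $(d-1)$-pseudomanifold $\Delta$ with $d\geq4$ and $n$ vertices satisfies
\[(n-d)(n-2d)\geq2d^2m(\Delta).\]
If $\Delta$ is not simply connected, then $n\geq3d$, with equality only for $\Delta\cong BM_d$.
\end{corollary}

\begin{proof}
A $d$-colorable graph on $n$ vertices has at most $\binom d2(n/d)^2$ edges. So (\ref{gbar}) gives $\gb(\Delta)\leq\frac{d-1}d(n-d)(n-2d)$, and Theorem \ref{main} gives the inequality. Since $n\geq2d$, the assumption $m(\Delta)\geq1$ forces $n\geq3d$. If $n=3d$, then equality holds in Theorem \ref{main}, and $\Delta\in\BH^d$ by Theorem \ref{equality}.
\end{proof}

The inequality is not limited to pseudomanifolds. A complex is \textit{doubly Cohen--Macaulay} if it is Cohen--Macaulay and remains so, with the same dimension, when any vertex is deleted. In a Buchsbaum* complex, the link of every nonempty face has this property \cite{AW}. So the following result covers the connected Buchsbaum* complexes considered in \cite{BrowderKlee,JMNS}.

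\begin{theorem}\label{buchsbaum}
Let $\Delta$ be a connected, pure, balanced complex of dimension $d-1\geq3$ in which the link of every nonempty face is doubly Cohen--Macaulay over a field $\field$. Then $\gb(\Delta)\geq4\binom d2m(\Delta)$.
\end{theorem}

\begin{proof}
The complex $\Delta$ and its links of positive dimension are pure and connected, and so they are connected through ridges. Hence Lemmas \ref{connected} and \ref{spine} hold, with the same proofs, for $\rho=m$. It remains to check that $\delta_v(K_v)\geq0$. Each $C_F$ is now a $2$-connected graph, so any two of its edges lie on a common cycle. Thus $K_v$ is the union of a sequence of cycles, each contained in some $C_F$, in which each later cycle shares an edge with an earlier one. By the proofs of Lemmas \ref{count} and \ref{defect}, it suffices to show that a low class $A$ and a high class $B$ are never joined by exactly one edge of a cycle $C\subseteq C_F$.

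Put $H=\lk(F)$. Let $A'$ be the set of vertices that can be reached from $A\cap V(C)$ by a path of low vertices in $H$. Define $B'$ from $B$ in the same way, using high vertices. By Definition \ref{linked}, $A'\cap V(C)\subseteq A$ and $B'\cap V(C)\subseteq B$. Consider the $1$-cochain on $H-v$ that equals $1$ on edges oriented from $A'$ to $B'$, equals $-1$ on their reverses, and vanishes elsewhere. It is a cocycle, because a triangle of $H-v$ that meets both $A'$ and $B'$ is contained in $A'\cup B'$. Since $H-v$ is Cohen--Macaulay of dimension two, $H_1(H-v;\field)=0$. So the cocycle vanishes on $C$, whereas a single edge between $A$ and $B$ would give it the value $\pm1$.
\end{proof}

\begin{remark}
Our method concerns $\gb$ only. The higher balanced $g$-numbers are treated in \cite{JM,Adiprasito,JMNS,Oba} by means of Lefschetz properties, and we make no claim about their extremal cases for manifolds. It would be interesting to know whether the parity argument of Lemma \ref{even} has an analog for them.
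\end{remark}

\end{document}
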